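\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof for cones over quadratic manifolds]{A short proof of the square function estimate for cones over quadratic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Schippa's $L^4$-square function estimate for cones over transversal quadratic manifolds. Transversality forces the base frequencies of an additive quadruple to alternate along a line, up to the width of a sector. This yields an exact $L^2$-identity, which shortens the argument of Cushman--Demeter--Wu for the light cone in $\R^3$ and carries it over to all dimensions and codimensions. No wave packets, Kakeya estimates or induction on scales are needed. We also show that the best constant at thickness $\delta$ is comparable to $(\log \delta^{-1})^{1/4}$.
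\end{abstract}

\maketitle

\section{Introduction}

This note concerns $L^4$-square function estimates for cones whose base is the graph of a quadratic map
\begin{equation*}
Q = (q_1,\ldots,q_l) : \R^d \to \R^l .
\end{equation*}
Each $q_j$ is a real polynomial of degree at most two, with Hessian $A_j$. We put $n = d+l$ and $\mathbf{c}(\eta) = (\eta,Q(\eta),1)$. The cone in question is
\begin{equation*}
\mathcal{C} M_Q = \{ h \, \mathbf{c}(\xi/h) : \xi \in B_d(0,1), \; h \in [1/2,1] \} \subseteq \R^{n+1}.
\end{equation*}

\subsection{The square function estimate for the conical extension}

For the parabola, the $L^4$-square function estimate goes back to Fefferman \cite{Fefferman1973} and C\'ordoba \cite{Cordoba1982}. It rests on biorthogonality: the equation $\omega_1 + \omega_3 = \omega_2 + \omega_4$ has only trivial solutions on the curve. On a cone there are many other solutions. The estimate for the cone over the parabola was first proved by Guth--Wang--Zhang \cite{GuthWangZhang2020}, by means of wave envelopes. Schippa extended their method to the cone over the complex parabola \cite{Schippa2024}, and then in \cite{Schippa2025} to all $Q$ with the following transversality property.

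\begin{assumption}
\label{ass:Transversality}
For some $c>0$, every unit vector $\nu \in \R^d$ admits indices $i_1,\ldots,i_d$ with $|\det(A_{i_1}\nu,\ldots,A_{i_d}\nu)| \geq c$.
\end{assumption}

Fix $D \geq 1$. For $0 < \delta \leq 1$ and $k \in \Z^d$ consider the sector
\begin{equation*}
\theta_k = \{ h(\eta,Q(\eta)+r,1) : D^{-1} \leq h \leq D, \; |\eta - \delta^{\frac12} k| \leq D \delta^{\frac12}, \; |r| \leq D \delta \}.
\end{equation*}
We write $\Theta_\delta$ for the canonical covering of $\mathcal{N}_\delta(\mathcal{C} M_Q)$ by slabs, which is recalled in Section \ref{section:Preliminaries}. By $f = \sum_\theta f_\theta$ we mean any decomposition in $L^2$ with $\supp \hat f_\theta \subseteq \theta$.

\begin{theorem}[Square function estimate for the conical extension]
\label{thm:Main}
Let $Q$ satisfy Assumption \ref{ass:Transversality}. Let $K \subseteq \Z^d$ have at most $N$ elements, where $N \geq 2$, and let $f_k \in L^2(\R^{n+1})$ with $\supp \hat f_k \subseteq \theta_k$ for $k \in K$. Then
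\begin{equation}
\label{eq:Main}
\big\| \sum_{k \in K} f_k \big\|_{4} \lesssim (\log N)^{\frac12} \big\| \big( \sum_{k \in K} |f_k|^2 \big)^{\frac12} \big\|_{4}.
\end{equation}
In particular, for every $\varepsilon > 0$ and every Schwartz function $f$ with Fourier support in $\mathcal{N}_\delta(\mathcal{C} M_Q)$,
\begin{equation}
\label{eq:Schippa}
\| f \|_{4} \lesssim_\varepsilon \delta^{-\varepsilon} \big\| \big( \sum_{\theta \in \Theta_\delta} |f_\theta|^2 \big)^{\frac12} \big\|_{4}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:Schippa} is \cite[Theorem~1.4]{Schippa2025}, the main result of that paper. It is proved there with a Kakeya estimate for planks, Lorentz rescaling, and an induction on a two-scale wave envelope constant. Starting the induction requires a further bilinear Kakeya estimate and the Bourgain--Guth argument.

\smallskip

The work closest to ours is that of Cushman--Demeter--Wu \cite{CushmanDemeterWu2026}, who found an elementary proof for $d=l=1$. They order the sectors along the parabola and bound $\operatorname{Im} \sum_{k<k'} f_k \overline{f_{k'}}$ in $L^2$, using that intersecting chords have interlacing endpoints. They then recover the real part by modulating the $f_k$ and integrating against a truncated Hilbert kernel. This strategy is due to them, and Section \ref{subsection:Conclusion} reproduces their last step.

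Their geometric input is specific to $\R^3$. It consists of a determinant computation for four distinct sectors and a computation with the Lorentz form for repeated sectors. For $d \geq 2$ the sectors do not even have a natural order. Our contribution is Lemma \ref{lem:Quadruples}, which describes the additive quadruples for all $d$ and $l$, with or without repetitions, and shows that the lexicographic order will do. The lemma also shortens the analytic part. In \cite{CushmanDemeterWu2026} a quartic identity leaves weighted partial sums, which are then controlled by a bootstrap or by additional orthogonality. Here a single symmetrization gives the $L^2$-norm exactly. The proof is self-contained and uses no result of the papers cited.

\subsection{The sharp logarithmic loss}

With a little more work, which is not needed for Theorem \ref{thm:Main}, we find the exact order of the constant. Let $\mathbf{S}(\delta)$ be the least number such that
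\begin{equation*}
\big\| \sum_{k \in K_\delta} f_k \big\|_{4} \leq \mathbf{S}(\delta) \big\| \big( \sum_{k \in K_\delta} |f_k|^2 \big)^{\frac12} \big\|_{4}, \qquad K_\delta = \{ k \in \Z^d : |k| \leq D \delta^{-\frac12} \},
\end{equation*}
for all $f_k$ as in Theorem \ref{thm:Main}.

\begin{theorem}[Sharp logarithmic loss]
\label{thm:Sharp}
Let $Q$ satisfy Assumption \ref{ass:Transversality}, and let $D \geq \max(2,\sqrt{d})$. Then $\mathbf{S}(\delta) \sim (\log \delta^{-1})^{\frac14}$ for $0 < \delta \leq 1/2$.
\end{theorem}

For $d=l=1$ both bounds are due to Cushman--Demeter--Wu \cite{CushmanDemeterWu2026}, and our upper bound adapts their dyadic decomposition of the index gaps. For $d \geq 2$ the result appears to be new.

\medskip

\emph{Outline of the paper.} Section \ref{section:Preliminaries} deduces \eqref{eq:Schippa} from \eqref{eq:Main} and normalizes the sectors. Section \ref{section:SignedSum} contains the proof of \eqref{eq:Main}, followed by examples. Theorem \ref{thm:Sharp} is proved in Section \ref{section:Sharp}.

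\smallskip

\textbf{Basic notation:}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $B_d(x,R)$ is an open ball in $\R^d$, and $\mathcal{N}_\delta$ stands for the $\delta$-neighborhood.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^{n+1})$, and $\hat f(\omega) = \int f(x) e^{-2\pi i \langle x,\omega \rangle} dx$.
\item Constants in $\lesssim$, $\sim$ and $\mathcal{O}(\cdot)$ may depend on $Q$ and $D$, but not on $\delta$, $K$, $N$ or the functions.
\item We abbreviate $k_{ij} = k_i - k_j$ and set $\sgn 0 = 0$.
\end{itemize}

\section{Preliminaries}
\label{section:Preliminaries}

We first compare sectors and slabs. The covering $\Theta_\delta$ of \cite[Section~2]{Schippa2025} has one slab for each lattice point $\eta_0 = \delta^{\frac12} k$ in a fixed ball. The points of this slab have the form
\begin{equation*}
\omega = a \, \mathbf{c}(\eta_0) + \sum_{j=1}^d b_j \partial_j \mathbf{c}(\eta_0) + \mathcal{O}(\delta), \qquad a \sim 1, \quad |b| \lesssim \delta^{\frac12},
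\end{equation*}
and we allow any fixed constants in this description. By Taylor's formula, $\omega = a \, \mathbf{c}(\eta_0 + b/a) + \mathcal{O}(\delta)$. The relation $\omega = h(\eta,Q(\eta)+r,1)$ defines smooth coordinates $(h,\eta,r)$ on $\{ \omega_{n+1} > 0 \}$. For small $\delta$ we therefore have $(h,\eta,r) = (a,\eta_0+b/a,0) + \mathcal{O}(\delta)$, and the slab lies in $\theta_k$ if $D$ is a large enough constant. Since $\# \Theta_\delta \lesssim \delta^{-\frac d2}$, estimate \eqref{eq:Schippa} follows from \eqref{eq:Main} for small $\delta$, and from Cauchy--Schwarz for $\delta \sim 1$.

\smallskip

Next, we express Assumption \ref{ass:Transversality} through the symmetric bilinear map
\begin{equation*}
B(u,v) = \tfrac12 \big( \langle u, A_1 v \rangle, \ldots, \langle u, A_l v \rangle \big).
\end{equation*}
For a unit vector $\nu$, let $X$ be the matrix with rows $A_{i_1}\nu,\ldots,A_{i_d}\nu$. Its singular values are $\mathcal{O}(1)$ and their product is at least $c$, so $2|B(u,\nu)| \geq |Xu| \gtrsim |u|$. Thus
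\begin{equation}
\label{eq:Nonsingular}
|B(u,v)| \gtrsim |u| \, |v| \qquad (u,v \in \R^d).
\end{equation}

\smallskip

Finally, $Q(\eta) = Q(0) + Q'(0)\eta + B(\eta,\eta)$. Hence the invertible linear map
\begin{equation*}
(\xi,\zeta,h) \mapsto \big( \delta^{-\frac12} \xi, \; \delta^{-1} ( \zeta - Q'(0)\xi - h Q(0) ), \; h \big)
\end{equation*}
of $\R^d \times \R^l \times \R$ turns the sectors into
\begin{equation}
\label{eq:Sectors}
\theta_k = \{ h(\eta,B(\eta,\eta)+r,1) : D^{-1} \leq h \leq D, \; |\eta - k| \leq D, \; |r| \leq D \}.
\end{equation}
A linear change of variables multiplies both sides of a square function estimate by the same factor. From now on we work with the sectors \eqref{eq:Sectors}.

\section{Square function estimates via a signed sum}
\label{section:SignedSum}

Let $f_k$, $k \in K$, be as in Theorem \ref{thm:Main}. Their Fourier supports are compact, so $f_k \in L^2 \cap L^\infty$. For $m \in \Z^d$ let $s(m)$ be the sign of the first non-zero coordinate of $m$, with $s(0)=0$. We set
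\begin{equation*}
f = \sum_{k \in K} f_k, \qquad S = \big( \sum_{k \in K} |f_k|^2 \big)^{\frac12}, \qquad T = \sum_{k,k' \in K} s(k-k') f_k \overline{f_{k'}}.
\end{equation*}
Without the signs, $T$ would be $|f|^2 - S^2$. With them, its $L^2$-norm can be computed.

\begin{proposition}
\label{prop:Identity}
There is an integer $M = M(Q,D) \geq 1$ such that, whenever $K$ lies in one coset of $M \Z^d$,
\begin{equation*}
\| T \|_2^2 = \sum_{k \neq k'} \int |f_k|^2 |f_{k'}|^2 \leq \| S \|_4^4 .
\end{equation*}
\end{proposition}

\subsection{Additive quadruples on the cone}

All the geometry is contained in the following lemma.

\begin{lemma}
\label{lem:Quadruples}
Suppose that $\theta_{k_1} + \theta_{k_3}$ meets $\theta_{k_2} + \theta_{k_4}$. Then there are $\sigma \in \{\pm 1\}$ and $\lambda, \mu \in [D^{-2},D^2]$ such that
\begin{equation}
\label{eq:Quadruples}
k_{12} = \sigma \lambda \, k_{34} + \mathcal{O}(1), \qquad k_{14} = - \sigma \mu \, k_{32} + \mathcal{O}(1).
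\end{equation}
\end{lemma}

\begin{proof}
Take $\omega_j = h_j(\eta_j,B(\eta_j,\eta_j)+r_j,1) \in \theta_{k_j}$ with $\omega_1 + \omega_3 = \omega_2 + \omega_4$. The last component and the first $d$ components of this equation say that the two pairs have the same mass $H$ and the same barycenter $z$:
\begin{equation*}
h_1 + h_3 = h_2 + h_4 = H, \qquad h_1 \eta_1 + h_3 \eta_3 = h_2 \eta_2 + h_4 \eta_4 = H z.
\end{equation*}
Put $\alpha = \sqrt{h_3/h_1}$ and $\beta = \sqrt{h_4/h_2}$, which lie in $[D^{-1},D]$. Then there are $u,v \in \R^d$ with
\begin{equation}
\label{eq:Barycentric}
\eta_1 = z + \alpha u, \quad \eta_3 = z - \alpha^{-1} u, \qquad \eta_2 = z + \beta v, \quad \eta_4 = z - \beta^{-1} v.
\end{equation}
Since $h_1 \alpha = h_3 \alpha^{-1}$ and $h_1 \alpha^2 + h_3 \alpha^{-2} = H$, we have
\begin{equation*}
h_1 B(\eta_1,\eta_1) + h_3 B(\eta_3,\eta_3) = H \big( B(z,z) + B(u,u) \big),
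\end{equation*}
and likewise for the other pair with $v$ in place of $u$. As $B$ is symmetric, the remaining $l$ components of the equation become
\begin{equation}
\label{eq:Variance}
H \, B(u-v,u+v) = h_2 r_2 + h_4 r_4 - h_1 r_1 - h_3 r_3 .
\end{equation}
By \eqref{eq:Nonsingular} this gives $|u-v| \, |u+v| \lesssim 1$. Hence $v = \sigma u + \mathcal{O}(1)$ for a sign $\sigma$. Insert this into \eqref{eq:Barycentric} and recall that $k_j = \eta_j + \mathcal{O}(1)$. Up to errors $\mathcal{O}(1)$ we find
\begin{align*}
k_{12} &= (\alpha - \sigma \beta) \, u, & k_{34} &= \sigma \, \frac{\alpha - \sigma \beta}{\alpha \beta} \, u, \\
k_{14} &= \frac{\alpha \beta + \sigma}{\beta} \, u, & k_{32} &= - \sigma \, \frac{\alpha \beta + \sigma}{\alpha} \, u.
\end{align*}
So \eqref{eq:Quadruples} holds with $\lambda = \alpha \beta$ and $\mu = \alpha / \beta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Identity}}

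Let $C_0$ bound the errors in \eqref{eq:Quadruples}, and choose an integer $M > C_0 D^2$. If $x,y \in M\Z$ satisfy $\sgn x \neq \sgn y$ and if $\lambda \geq D^{-2}$, then $|x - \lambda y| = |x| + \lambda |y| > C_0$. Applying this to each coordinate, we see that for $k_1,\ldots,k_4 \in K$ the relations \eqref{eq:Quadruples} imply
\begin{equation}
\label{eq:Signs}
s(k_{12}) = \sigma \, s(k_{34}), \qquad s(k_{14}) = - \sigma \, s(k_{32}).
\end{equation}

We have $\overline{T} = -T$, and the integral
\begin{equation*}
\Lambda = \Lambda(k_1,k_2,k_3,k_4) = \int f_{k_1} \overline{f_{k_2}} f_{k_3} \overline{f_{k_4}}
\end{equation*}
is symmetric in $k_2$ and $k_4$. Therefore
\begin{equation*}
\| T \|_2^2 = - \int T^2 = - \frac12 \sum_{k_1,\ldots,k_4 \in K} \big[ s(k_{12}) s(k_{34}) + s(k_{14}) s(k_{32}) \big] \, \Lambda .
\end{equation*}
Consider a term with $\Lambda \neq 0$. By Plancherel's theorem, $\theta_{k_1} + \theta_{k_3}$ meets $\theta_{k_2} + \theta_{k_4}$. So \eqref{eq:Signs} holds, and the bracket equals $\sigma \big( s(k_{12})^2 - s(k_{14})^2 \big)$. This vanishes unless $k_1 = k_2$ or $k_1 = k_4$. By \eqref{eq:Signs} again, these two cases are $(k_2,k_4) = (k_1,k_3)$ and $(k_2,k_4) = (k_3,k_1)$. In both, the bracket is $-s(k_{13})^2$ and $\Lambda = \int |f_{k_1}|^2 |f_{k_3}|^2$. Summing over $k_1 \neq k_3$ gives the claim. \qed

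\subsection{Proof of Theorem \ref{thm:Main}}
\label{subsection:Conclusion}

It remains to remove the signs, which we do as in \cite{CushmanDemeterWu2026}. By the triangle inequality we may assume, at the cost of a factor $M^d$, that $K$ lies in one coset of $M\Z^d$. Let $p(k) \in \{1,\ldots,N\}$ be the position of $k$ in the lexicographic order of $K$, so that $s(k-k') = \sgn(p(k) - p(k'))$.

For $t \in \R$, multiplying each $f_k$ by the constant $e^{2\pi i p(k) t}$ changes neither its Fourier support nor $S$. By Proposition \ref{prop:Identity}, the function
\begin{equation*}
T_t = \sum_{k,k' \in K} \sgn(p(k) - p(k')) \, e^{2\pi i (p(k) - p(k')) t} f_k \overline{f_{k'}}
\end{equation*}
thus satisfies $\| T_t \|_2 \leq \| S \|_4^2$. Let $P(t) = \sum_{|j| < N} \sgn(j) e^{-2\pi i j t}$. Then
\begin{equation*}
\int_{-1/2}^{1/2} P(t) \, T_t \, dt = \sum_{k \neq k'} f_k \overline{f_{k'}} = |f|^2 - S^2 .
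\end{equation*}
Summing two geometric series gives $|P(t)| \lesssim \min(N,|t|^{-1})$ for $|t| \leq 1/2$. By Minkowski's inequality,
\begin{equation*}
\| f \|_4^2 \leq \Big( 1 + \int_{-1/2}^{1/2} |P(t)| \, dt \Big) \| S \|_4^2 \lesssim \log N \, \| S \|_4^2 .
\end{equation*}
This is \eqref{eq:Main}, and the proof of Theorem \ref{thm:Main} is complete. \qed

\begin{remark}
On the base manifold all $h_j$ equal $1$, so $\alpha = \beta = 1$ in the proof of Lemma \ref{lem:Quadruples}. Then $k_{12} = \mathcal{O}(1)$ or $k_{14} = \mathcal{O}(1)$, according to the sign $\sigma$. This is the biorthogonality by which Schippa proves the square function estimate for the base manifold \cite[Theorem~1.2]{Schippa2025}.
\end{remark}

\subsection{Examples}

If $B(u,v) \neq 0$ for all $u,v \neq 0$, then $A_1 \nu,\ldots,A_l \nu$ span $\R^d$ for every unit vector $\nu$, and Assumption \ref{ass:Transversality} follows by compactness. Multiplication in $\R$ gives the light cone in $\R^3$, and multiplication in $\C$ gives the cone over the complex parabola in $\R^5$. For general $d$ one can take the product of two real polynomials of degree less than $d$, for which $l = 2d-1$.

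\section{Sharp bounds for the square function constant}
\label{section:Sharp}

We now prove Theorem \ref{thm:Sharp}. We keep the sectors \eqref{eq:Sectors} and the notation of Section \ref{section:SignedSum}, and write $R = \delta^{-\frac12}$.

\subsection{The upper bound}

As before, it suffices to treat a set $K \subseteq K_\delta$ that lies in one coset of $M\Z^d$. Take a real $\chi \in C_c^\infty(B_d(0,1))$ equal to $1$ on $B_d(0,1/2)$, and let $\psi(x) = \chi(x/2) - \chi(x)$. Let $J$ be the least integer with $2^J > 2DR$. By telescoping,
\begin{equation*}
|f|^2 - S^2 = \sum_{j=0}^J W_j, \qquad W_j = \sum_{k,k' \in K} \psi(2^{-j}(k-k')) f_k \overline{f_{k'}}.
\end{equation*}

For $1 \leq a \leq d$ define $s_a$ like $s$, but reading the $a$-th coordinate first. The proof of Proposition \ref{prop:Identity} applies to $s_a$ without change. Since $0 \notin \supp \psi$, a partition of unity gives $\psi(x) = \sum_{a=1}^d \sgn(x_a) \varphi_a(x)$ with $\varphi_a \in C_c^\infty(\{ x_a \neq 0 \})$. By Fourier inversion,
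\begin{equation*}
W_j = \sum_{a=1}^d \int_{\R^d} \hat\varphi_a(t) \sum_{k,k' \in K} s_a(k-k') \, e^{2\pi i 2^{-j} \langle k-k', t \rangle} f_k \overline{f_{k'}} \, dt .
\end{equation*}
Applying the proposition to the functions $e^{2\pi i 2^{-j} \langle k,t \rangle} f_k$, we obtain $\| W_j \|_2 \lesssim \| S \|_4^2$ uniformly in $j$.

If $\int W_j \overline{W_{j'}} \neq 0$, then $\Lambda \neq 0$ for some quadruple with $|k_{12}| \sim 2^j$ and $|k_{34}| \sim 2^{j'}$. By \eqref{eq:Quadruples} this forces $|j-j'| \lesssim 1$. Hence
\begin{equation*}
\big\| |f|^2 - S^2 \big\|_2^2 \lesssim \sum_{j=0}^J \| W_j \|_2^2 \lesssim \log R \, \| S \|_4^4,
\end{equation*}
which shows $\mathbf{S}(\delta)^4 \lesssim \log \delta^{-1}$.

\subsection{The lower bound}

Since $\mathbf{S}(\delta) \geq 1$, we may suppose that $R$ is large. For $k \in K_\delta$ let $\hat f_k$ be the indicator function of $\theta_k$. It suffices to show
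\begin{equation}
\label{eq:Example}
\| S \|_4^4 \lesssim R^d, \qquad \| f \|_4^4 \gtrsim R^d \log R .
\end{equation}
In the coordinates of \eqref{eq:Sectors}, Lebesgue measure is $h^n \, dh \, d\eta \, dr$. In particular, each sector has volume $\sim 1$.

The Fourier transform of $|f_k|^2$ is therefore $\mathcal{O}(1)$, and it is supported in $\theta_k - \theta_k$. The linear expressions
\begin{equation*}
h, \qquad \xi - h k, \qquad \zeta - 2B(k,\xi) + h B(k,k)
\end{equation*}
in $(\xi,\zeta,h)$ take the values $h$, $h(\eta-k)$ and $h(B(\eta-k,\eta-k)+r)$ on $\theta_k$. So they are $\mathcal{O}(1)$ on $\theta_k - \theta_k$, and this set has volume $\mathcal{O}(1)$. Let $k' \neq k$. On $(\theta_k - \theta_k) \cap (\theta_{k'} - \theta_{k'})$, subtracting the expressions for $k$ and $k'$ gives
\begin{equation*}
|h| \, |k-k'| \lesssim 1, \qquad |B(k-k', h(k+k') - 2\xi)| \lesssim 1 .
\end{equation*}
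Thus $|h| \lesssim |k-k'|^{-1}$. Given $h$, \eqref{eq:Nonsingular} confines $\xi$ to a ball of radius $\mathcal{O}(|k-k'|^{-1})$. Given $h$ and $\xi$, the variable $\zeta$ lies in a ball of radius $\mathcal{O}(1)$. By Plancherel's theorem, $\int |f_k|^2 |f_{k'}|^2 \lesssim (1+|k-k'|)^{-d-1}$ for all $k,k'$. Summation gives the first bound in \eqref{eq:Example}.

\smallskip

For the second bound, note that $\hat f \geq 0$, and that $D \geq \max(2,\sqrt d)$ ensures $\hat f \geq 1$ on
\begin{equation*}
\Omega = \{ h(\eta,B(\eta,\eta)+r,1) : 1/2 \leq h \leq 2, \; |\eta| \leq R, \; |r| \leq 1 \}.
\end{equation*}
So $\| f \|_4^4$ is at least the measure of the set of triples $(\omega_1,\omega_2,\omega_3) \in \Omega^3$ for which $\omega_4 = \omega_1 + \omega_3 - \omega_2$ lies in $\Omega$. Let $\rho > 0$ be a small constant, and choose freely
\begin{equation*}
h_1,h_2,h_3 \in [1,5/4], \qquad |r_1|,|r_2|,|r_3| \leq \rho, \qquad |\eta_1|,|\eta_3| \leq \rho R .
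\end{equation*}
These data determine $h_4 \in [3/4,3/2]$ and the quantities $z$, $\alpha$, $\beta$, $u$ in \eqref{eq:Barycentric}, with $|u| \leq |\eta_1 - \eta_3|$. Now take any $\eta_2 = z + \beta v$ with $|v-u| \leq \rho (1+|\eta_1-\eta_3|)^{-1}$. The identities \eqref{eq:Barycentric} and \eqref{eq:Variance} hold for every additive quadruple with positive $h_j$. They give $|\eta_2|, |\eta_4| \lesssim \rho R$ and $|r_4| \lesssim \rho$, with constants independent of $\rho$. Fix $\rho$ so small that all four points lie in $\Omega$. Then
\begin{equation*}
\| f \|_4^4 \gtrsim \int_{|\eta_1| \leq \rho R} \int_{|\eta_3| \leq \rho R} \frac{d\eta_3 \, d\eta_1}{(1+|\eta_1-\eta_3|)^d} \gtrsim R^d \log R .
\end{equation*}
This proves \eqref{eq:Example}, and with it Theorem \ref{thm:Sharp}. \qed

\begin{thebibliography}{9}

\bibitem{Cordoba1982}
Antonio C\'ordoba.
\newblock Geometric Fourier analysis.
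\newblock {\em Ann. Inst. Fourier (Grenoble)}, 32(3):215--226, 1982.

\bibitem{CushmanDemeterWu2026}
Adam Cushman, Ciprian Demeter, and Shukun Wu.
\newblock Diameter-free reverse inequalities and superorthogonality.
\newblock Preprint, arXiv:2609.13105, September 2026.

\bibitem{Fefferman1973}
Charles Fefferman.
\newblock A note on spherical summation multipliers.
\newblock {\em Israel J. Math.}, 15:44--52, 1973.

\bibitem{GuthWangZhang2020}
Larry Guth, Hong Wang, and Ruixiang Zhang.
\newblock A sharp square function estimate for the cone in $\mathbb{R}^3$.
\newblock {\em Ann. of Math. (2)}, 192(2):551--581, 2020.

\bibitem{Schippa2024}
Robert Schippa.
\newblock Generalized square function estimates for curves and their conical extensions.
\newblock Preprint, arXiv:2408.07248, August 2024.

\bibitem{Schippa2025}
Robert Schippa.
\newblock Square function estimates for cones over quadratic manifolds.
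\newblock Preprint, arXiv:2502.13275, February 2025.

\end{thebibliography}

\end{document}
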